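\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\Maj}{\mathfrak M}
\newcommand{\Min}{\mathfrak m}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title[Short proofs of variance lower bounds]{Short proofs of the Harper--Soundararajan variance bounds for primes and divisor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the lower bounds of Harper and Soundararajan for the variance of $\Lambda(n)$ and of $d_k(n)$ in arithmetic progressions, in their full ranges. For the primes we obtain $QN(\log(Q^2/N)-C\log\log N)$ when $\sqrt N\le Q\le N$, which removes a factor $1-\epsilon$ from the original bound. The proof uses no sieve weights and evaluates nothing on the major arcs. It shows instead that an exponential sum over large primes, whatever its coefficients, cannot put too much of its mass there. For $d_k(n)$, a monotonicity argument replaces the residue calculations.
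\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\A=(a_n)_{n\le N}$ be a complex sequence. To measure its irregularity modulo $q$, we compare its sum over each class $a$ with the average over all classes having the same value of $(a,q)$. This leads to the variances
$$
V(q;\A):=\sum_{h\mid q}\ \sum_{\substack{a \bmod q\\ (a,q)=h}}\Big|\sum_{n\equiv a \bmod q}a_n-\frac1{\phi(q/h)}\sum_{(n,q)=h}a_n\Big|^2,
\qquad V(\A,Q):=\sum_{q\le Q}V(q;\A).
$$
Harper and Soundararajan \cite{HS} proved unconditional lower bounds for these when $a_n=\Lambda(n)$ or $a_n=d_k(n)$, with $Q$ almost as small as $\sqrt N$. Our purpose is to give simpler proofs of both their theorems.

\begin{theorem}\label{primes}
There is an absolute constant $C$ such that, for all large $N$ and all $\sqrt N\le Q\le N$,
$$
\sum_{q\le Q}\ \sum_{\substack{a\bmod q\\ (a,q)=1}}\Big(\psi(N;q,a)-\frac{\psi_q(N)}{\phi(q)}\Big)^2\ \ge\ QN\Big(\log\frac{Q^2}{N}-C\log\log N\Big).
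$$
Here $\psi(N;q,a)$ and $\psi_q(N)$ are the sums of $\Lambda(n)$ over those $n\le N$ with $n\equiv a\bmod q$ and with $(n,q)=1$, respectively.
\end{theorem}

Theorem 1 of \cite{HS} is this inequality with an extra factor $1-\epsilon$ on the right. The variance is asymptotic to $QN\log Q$ when $N/Q$ is at most a power of $\log N$, by work of Montgomery \cite{MoAP} (see Harper \cite{Ha} for a recent elementary treatment), and for $Q\ge N^{1/2+\epsilon}$ under GRH, by work of Hooley \cite{Ho2}. The introduction to \cite{HS} describes the earlier lower bounds of Liu, Perelli, Friedlander and Goldston, and Hooley.

\begin{theorem}\label{divisors}
Fix an integer $k\ge2$ and a real number $\delta>0$, and let $a_n=d_k(n)$. For all sufficiently large $N$ and all $N^{1/2+\delta}\le Q\le N$,
$$
V(\A,Q)\gg_{k,\delta}QN(\log N)^{k^2-1}.
$$
\end{theorem}

This is Theorem 2 of \cite{HS}, and its order of magnitude agrees with the conjecture arising from \cite{KRRR}. Asymptotic results in shorter ranges of $Q$ appear in \cite{BF, RS}. Mastrostefano \cite{Ma} has extended the lower bound to generalized divisor functions, by combining the method of \cite{HS} with that of Selberg and Delange.

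\medskip

The proofs rest on three propositions. Throughout, $N$ is large, $p$ denotes a prime, $e(\theta):=e^{2\pi i\theta}$, and
$$
\A(\alpha):=\sum_{n\le N}a_ne(n\alpha).
$$
For $X\ge1$, the major arcs $\Maj(X)\subset\mathbb R/\mathbb Z$ consist of the points $b/r+\beta$ with
$$
1\le r\le X,\qquad (b,r)=1,\qquad |\beta|\le \frac{X}{rN},
$$
and the minor arcs $\Min(X)$ consist of all other points. As in \cite{HS}, we start by passing to the minor arcs.

\begin{proposition}\label{minor}
Suppose that $|a_n|\le B$, $Q\le N$, $K\ge1$ and $K^2N/Q\le X\le\sqrt N$. Then
$$
V(\A,Q)\ge Q\int_{\Min(X)}|\A(\alpha)|^2\,d\alpha-O\Big(\frac{B^2QN(\log N)^6}{K}\Big).
$$
\end{proposition}

This is a version of \cite[Proposition 1]{HS}, which in turn develops an argument of Hooley \cite{Ho15}. We keep the plan of their proof but shorten it. Parseval's identity replaces their identity for Ramanujan sums, and the derivative estimate of Gallagher \cite{Ga} replaces their applications of the large sieve.

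The main difference comes next. To bound the minor arc integral for the primes, Harper and Soundararajan compare $\Lambda$ with a smoothed Selberg sieve weight. This involves Poisson summation, two asymptotic formulae on the major arcs, a contour integral of $1/\zeta$, and Graham's mean square theorem \cite{Gr}. We replace all of this by one inequality.

\begin{proposition}\label{major}
Suppose that $a_n=0$ whenever $n$ has a prime factor $p\le\sqrt N$. Then, for $1\le X\le\sqrt N$,
$$
\int_{\Maj(X)}|\A(\alpha)|^2\,d\alpha\le\frac{2\log X+O(\log\log N)}{\log N}\sum_{n\le N}|a_n|^2.
$$
\end{proposition}

For the primes the total mass is about $N\log N$, and we may take $X$ to be about $N/Q$. So the minor arcs carry at least about
$$
N\log N-2N\log(N/Q)=N\log(Q^2/N),
$$
which explains the shape of Theorem \ref{primes}.

Inequalities like Proposition \ref{major} are known. They go back to Ramar\'e and Ruzsa \cite{RR} and Ramar\'e \cite[Chapter 5]{Ra}, and Helfgott \cite{He} used a form integrated over arcs in the ternary Goldbach problem. Our observation is that such an inequality, with the constant $2$ and arcs of the above widths, gives Theorem \ref{primes} at once. We prove it directly from Mertens' estimate. The proof uses the simplest case of Montgomery's inequality \cite{MoLS}, together with a weighting borrowed from the von Mangoldt chain method for primitive sets of Alexeev et al.\ \cite{A+}.

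For $d_k$ we retain from \cite{HS} the idea of applying Cauchy--Schwarz against a truncated divisor sum. However, we arrange for this sum to be negligible on the major arcs.

\begin{proposition}\label{test}
Let $1\le X\le R$ with $2XR\le N$. Suppose that the numbers $\rho_\ell$ vanish for $\ell>R$, that $|\rho_\ell|\le B$, and that
\begin{equation}\label{vanish}
\sum_{\ell\equiv0\bmod r}\frac{\rho_\ell}{\ell}=0\qquad\text{for every } r\le X.
\end{equation}
Put $g(n):=\sum_{\ell\mid n}\rho_\ell$ and $G(\alpha):=\sum_{n\le N}g(n)e(n\alpha)$. Then $G(\alpha)\ll BR\log N$ for all $\alpha\in\Maj(X)$.
\end{proposition}

We shall secure \eqref{vanish} by giving each $\ell$ one large prime factor, taken from one of two ranges that carry opposite signs. (Moduli with one large prime factor also appear in \cite{Ma}.) The correlation of $g$ with $d_k$ is then essentially an increment of an increasing function, and we never need to evaluate it.

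Apart from Dirichlet's approximation theorem, Mertens' estimates and the bounds $d_k(n)\ll_{k,\epsilon}n^\epsilon$ and $n/\phi(n)\ll\log 2n$, we quote only three textbook facts, valid for $x\ge2$. The first two are
\begin{equation}\label{standard}
\sum_{p\le x}\log p=x+O\Big(\frac x{\log x}\Big),\qquad\quad \sum_{n\le x}d_k(n)^2\asymp_k x(\log x)^{k^2-1}.
\end{equation}
The third, a special case of \cite[Theorem 2.14]{MV}, is that a multiplicative function $f$ with $0\le f\le d_k^2$ satisfies
\begin{equation}\label{meanvalue}
\sum_{n\le x}f(n)\ll_k\frac{x}{\log x}\sum_{n\le x}\frac{f(n)}n .
\end{equation}
A star on a sum restricts it to reduced residue classes.

\section{From the variance to the minor arcs: Proof of Proposition \ref{minor}}

\noindent Put $\eta:=1/(KN)$. We first show that there are enough fractions near each point of the minor arcs.

\begin{lemma}\label{count}
Under the hypotheses of Proposition \ref{minor}, every $\alpha\in\Min(X)$ satisfies
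$$
W(\alpha):=\sum_{q\le Q}\frac1q\,\#\Big\{a\in\mathbb Z:\Big|\alpha-\frac aq\Big|\le\eta\Big\}\ge2\eta Q\Big(1-O\Big(\frac{\log N}K\Big)\Big).
$$
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $\alpha=b/r+\beta$ with $(b,r)=1$, $r\le N/X$ and $|\beta|\le X/(rN)\le1/r^2$. Since $\alpha\in\Min(X)$, we have $r>X$.

As $q$ runs over a block $jr<q\le(j+1)r$ and $a$ runs over $\mathbb Z$, the number $t=qb-ar$ takes every integer value exactly once. Also $r(q\alpha-a)=t+qr\beta$ is within $1$ of $t+jr^2\beta$. Hence $|\alpha-a/q|\le\eta$ whenever $|t+jr^2\beta|\le\eta jr^2-1$, and this holds for at least $2\eta jr^2-3$ integers $t$. Therefore
$$
W(\alpha)\ge\sum_{0\le j\le Q/r-1}\frac{2\eta jr^2-3}{(j+1)r}=2\eta Q-O\Big(\Big(\eta r+\frac1r\Big)\log N\Big).
$$
Both $\eta r$ and $1/r$ are at most $1/X\le\eta Q/K$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minor}]
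The average subtracted in $V(q;\A)$ is unchanged when $a$ is multiplied by a unit modulo $q$. Its Fourier transform at a fraction with denominator $q$ therefore depends only on the reduced denominator $r$ of that fraction. Call this value $z_{q,r}$. Parseval's identity modulo $q$ gives
$$
qV(q;\A)=\sum_{r\mid q}\ \sumstar_{b\bmod r}|\A(b/r)-z_{q,r}|^2 .
$$
We drop the terms with $r\le X$, and to the others we apply the inequality $\sum_{i\le m}|x_i-z|^2\ge\sum_{i\le m}|x_i|^2-\frac1m|\sum_{i\le m}x_i|^2$. By the usual formula for Ramanujan sums,
$$
\Big|\sumstar_{b\bmod r}\A(b/r)\Big|=\Big|\sum_{\ell\mid r}\ell\,\mu(r/\ell)\sum_{n\equiv 0\bmod \ell}a_n\Big|\le BNd_2(r).
$$
Moreover
$$
\sum_{q\le Q}\frac1q\sum_{\substack{r\mid q\\ r>X}}\frac{d_2(r)^2}{\phi(r)}\ll\frac{(\log N)^2}X\sum_{r\le N}\frac{d_2(r)^2}r\ll\frac{Q(\log N)^6}{K^2N}.
$$
It follows that
\begin{equation}\label{discrete}
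V(\A,Q)\ge T-O\Big(\frac{B^2QN(\log N)^6}{K^2}\Big),\quad\text{where}\quad
T:=\sum_{q\le Q}\frac1q\sum_{\substack{a\bmod q\\ q/(a,q)>X}}|\A(a/q)|^2 .
\end{equation}

Now let $u(\alpha):=\min_{|\theta-\alpha|\le\eta}|\A(\theta)|^2$. As $\eta\le1/N$, any fraction within $\eta$ of a point of $\Min(X)$ has reduced denominator exceeding $X$, and so occurs in $T$. Each fraction is counted in $W(\alpha)$ for a set of $\alpha$ of measure $2\eta$. Thus
\begin{equation}\label{sample}
T\ge\frac1{2\eta}\int_{\Min(X)}W(\alpha)u(\alpha)\,d\alpha\ge Q\int_{\Min(X)}u(\alpha)\,d\alpha-O\Big(\frac{B^2QN\log N}K\Big),
\end{equation}
by Lemma \ref{count} and the bound $\int_0^1u\le\int_0^1|\A|^2\le B^2N$. Finally $0\le|\A(\alpha)|^2-u(\alpha)\le2\int_{\alpha-\eta}^{\alpha+\eta}|\A\A'|$, so Cauchy--Schwarz and Parseval give
$$
\int_0^1\big(|\A|^2-u\big)\le4\eta\int_0^1|\A\A'|\le8\pi\eta N\sum_{n\le N}|a_n|^2\ll\frac{B^2N}K .
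$$
Together with \eqref{discrete} and \eqref{sample}, this proves the proposition.
\end{proof}

\section{Comparing major arcs at two levels: Proof of Proposition \ref{major}}

\noindent If no $n$ in the support of $\A$ is divisible by $p$, then mass at denominator $m$ forces mass at denominator $mp$. The next lemma adds up this effect over all primes. Put $\kappa:=2\log\log N$.

\begin{lemma}\label{spread}
Let $e^\kappa\le L\le R\le N$. Suppose that the numbers $J(r)\ge0$ satisfy $J(mp)\ge J(m)/p$ whenever $p\nmid m$ and $mp\le R$. Then
$$
\sum_{r\le L}J(r)\le\frac{\log L+3\kappa}{\log R}\sum_{r\le R}J(r).
$$
\end{lemma}

\begin{proof}
Let $m\le R$ and $M:=\max(m,L)$. Treating $p\le\log N$ and $p>\log N$ separately, we see that $\sum_{p\mid m}(\log p)/p\le\log\log N+O(1)$. So Mertens' estimate gives
$$
\sum_{\substack{p\nmid m\\ M<mp\le t}}\frac{\log p}p\ge\log\frac tM-\kappa\qquad(t\ge M).
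$$
Write $\lambda(t):=\log t+\kappa$. Partial summation against the decreasing function $\lambda(t)^{-2}$ yields
$$
\sum_{\substack{p\nmid m\\ M<mp\le R}}\frac{\log p}{p\,\lambda(mp)^2}\ge\int_M^R\frac{dt}{t\lambda(t)^2}-\frac\kappa{\lambda(M)^2}=\frac{\log M}{\lambda(M)^2}-\frac1{\lambda(R)} .
$$
Since $\log r\ge\sum_{p\,\|\,r}\log p$, the hypothesis on $J$ now shows that
$$
\sum_{L<r\le R}J(r)\frac{\log r}{\lambda(r)^2}
\ge\sum_{m\le R}J(m)\sum_{\substack{p\nmid m\\ M<mp\le R}}\frac{\log p}{p\,\lambda(mp)^2}
\ge\sum_{m\le R}J(m)\Big(\frac{\log M}{\lambda(M)^2}-\frac1{\lambda(R)}\Big).
$$
The terms $J(m)(\log M)/\lambda(M)^2$ with $m>L$ cancel the left side exactly. What remains is
$$
\frac{\log L}{\lambda(L)^2}\sum_{m\le L}J(m)\le\frac1{\lambda(R)}\sum_{m\le R}J(m).
$$
As $\log L\ge\kappa$, we have $\lambda(L)^2/\log L\le\log L+3\kappa$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{major}]
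Put $Z:=\sqrt N/2$ and $\theta:=(\log X+4\kappa)/\log Z$. It suffices to show that $\int_{\Maj(X)}|\A|^2\le\theta\int_0^1|\A|^2$, and we may assume that $\theta\le1$. Define
$$
J_\beta(r):=\sumstar_{b\bmod r}|\A(b/r+\beta)|^2,\qquad D=D(\beta):=\max(1,N|\beta|).
$$
For $1\le H\le Z$ the arcs making up $\Maj(H)$ are disjoint, because $H/(rN)+H/(r'N)<1/(rr')$ when $r,r'\le H$. Hence
\begin{equation}\label{slices}
\int_{\Maj(H)}|\A(\alpha)|^2\,d\alpha=\int_{-H/N}^{H/N}\ \sum_{r\le H/D}J_\beta(r)\,d\beta .
\end{equation}

For $p\le\sqrt N$ and any $\alpha$, we have $\sum_{c=0}^{p-1}\A(\alpha+c/p)=p\sum_{p\mid n}a_ne(n\alpha)=0$. By Cauchy--Schwarz,
$$
|\A(\alpha)|^2\le p\sum_{c=1}^{p-1}|\A(\alpha+c/p)|^2 .
$$
Take $\alpha=b/m+\beta$ with $p\nmid m$, and sum over reduced $b\bmod m$. The points $b/m+c/p$ run once over the reduced fractions with denominator $mp$, so $J_\beta(mp)\ge J_\beta(m)/p$.

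For $|\beta|\le X/N$ we have $1\le D\le X$, and we may apply Lemma \ref{spread} with $L=e^\kappa X/D$ and $R=Z/D$. This gives
$$
\sum_{r\le X/D}J_\beta(r)\le\frac{\log X+4\kappa-\log D}{\log Z-\log D}\sum_{r\le Z/D}J_\beta(r)\le\theta\sum_{r\le Z/D}J_\beta(r),
$$
the last step because $\theta\le1$. Integrating over $\beta$ and using \eqref{slices} with $H=X$ and $H=Z$, we obtain $\int_{\Maj(X)}|\A|^2\le\theta\int_{\Maj(Z)}|\A|^2\le\theta\int_0^1|\A|^2$.
\end{proof}

\section{The variance of the primes: Proof of Theorem \ref{primes}}

\noindent Take $a_n=\Lambda(n)$, $B=\log N$, $K=(\log N)^8$ and $X=K^2N/Q$. We may assume that $X\le\sqrt N$, since otherwise $Q^2/N<(\log N)^{32}$ and the theorem is trivial for $C\ge32$. The classes with $(a,q)>1$ contribute to $V(q;\A)$ at most
$$
\Big(\sum_{\substack{n\le N\\ (n,q)>1}}\Lambda(n)\Big)^2\ll(\log N)^4 .
$$
By Proposition \ref{minor}, the sum in Theorem \ref{primes} is therefore at least $Q\int_{\Min(X)}|\A|^2-O(QN)$.

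Write $\A(\alpha)=\A_1(\alpha)+\A_2(\alpha)$, where $\A_1$ is the sum over the primes in $(\sqrt N,N]$. Then $\int_0^1|\A_1|^2=N\log N+O(N)$ by \eqref{standard}, while $\int_0^1|\A_2|^2\le\sqrt N(\log N)^2$. In particular $\int_0^1|\A_1\A_2|\ll N$. Applying Proposition \ref{major} to $\A_1$, we find that
\begin{align*}
\int_{\Min(X)}|\A|^2\ge\int_{\Min(X)}|\A_1|^2-O(N)&\ge N\big(\log N-2\log X-O(\log\log N)\big)\\
&=N\Big(\log\frac{Q^2}N-O(\log\log N)\Big).
\end{align*}
This proves Theorem \ref{primes}. \qed

\section{Divisor sums that are small on the major arcs: Proof of Proposition \ref{test}}

\noindent Let $\alpha=b/r+\beta\in\Maj(X)$, and write
$$
G(\alpha)=\sum_{\ell\le R}\rho_\ell\sum_{m\le N/\ell}e(m\ell\alpha).
$$
Note that $|\ell\beta|\le RX/(rN)\le1/(2r)$. Let $\|\cdot\|$ denote distance to the nearest integer.

If $r\nmid\ell$, then $\|\ell\alpha\|\ge\frac12\|\ell b/r\|$, and the inner sum is $O(1/\|\ell b/r\|)$. Splitting $\ell$ into blocks of length $r$, we see that these terms contribute $\ll B(R/r+1)\,r\log N\ll BR\log N$.

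If $r\mid\ell$, the inner sum is a geometric series with ratio $e(\ell\beta)$. Since $(e(y)-1)^{-1}=(2\pi iy)^{-1}+O(1)$ for $0<|y|\le1/2$, it equals
$$
\frac1\ell\int_0^Ne(t\beta)\,dt+O(1),
$$
and this is also clear when $\beta=0$. The main terms cancel by \eqref{vanish}, and the errors total $O(BR)$. \qed

\section{The variance of divisor functions: Proof of Theorem \ref{divisors}}

\noindent In this section $a_n=d_k(n)$, the number $\epsilon>0$ is small in terms of $\delta$, and implied constants may depend on $k$, $\delta$ and $\epsilon$. The range of $Q$ is empty unless $\delta\le1/2$. Put
$$
Y:=N^{\delta/10},\qquad X:=\sqrt N/Y^5,\qquad R:=XY^4=\sqrt N/Y,
$$
so that $X\ge N^{1/4}>Y$. With $K=Y$, the error in Proposition \ref{minor} is $O(QN)$. It is therefore enough to prove that
\begin{equation}\label{goal}
\int_{\Min(X)}|\A(\alpha)|^2\,d\alpha\gg N(\log N)^{k^2-1}.
\end{equation}

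{\em The test function.} Let $\mathcal P_1$ and $\mathcal P_2$ be the sets of primes in $(X,XY]$ and $(XY^2,XY^3]$. By Mertens' estimate, $\sigma_i:=\sum_{p\in\mathcal P_i}1/p\asymp1$. Let $w_p$ equal $1/\sigma_1$ on $\mathcal P_1$, $-1/\sigma_2$ on $\mathcal P_2$, and $0$ elsewhere, so that $\sum_pw_p/p=0$. Define
$$
h(n):=\sum_{\substack{s\mid n\\ s\le Y}}d_{k-1}(s),\qquad g(n):=h(n)\sum_{p\mid n}w_p .
$$
We have $0\le h(n)\le d_k(n)$, and an integer $n\le N$ has at most three prime factors exceeding $X$. So $g(n)\ll d_k(n)$, and \eqref{standard} gives
\begin{equation}\label{norm}
\sum_{n\le N}g(n)^2\ll N(\log N)^{k^2-1}.
\end{equation}

Next, $g(n)=\sum_{\ell\mid n}\rho_\ell$, where $\rho_{ps}=w_pd_{k-1}(s)$ for $p\in\mathcal P_1\cup\mathcal P_2$ and $s\le Y$, and $\rho_\ell=0$ for all other $\ell$. An integer $r\le X$ divides such a product $ps$ exactly when it divides $s$. Hence the sum in \eqref{vanish} has the factor $\sum_pw_p/p$, and vanishes. Proposition \ref{test} gives $G(\alpha)\ll RN^\epsilon$ on $\Maj(X)$, and so
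\begin{equation}\label{majorsmall}
\int_{\Maj(X)}|\A G|\ll RN^\epsilon\Big(\int_0^1|\A|^2\Big)^{1/2}\ll RN^{1/2+2\epsilon}\ll N .
\end{equation}

\begin{lemma}\label{correlation}
We have $\sum_{n\le N}d_k(n)g(n)\gg N(\log N)^{k^2-1}$.
\end{lemma}

\begin{proof}
Let $f(t):=\sum_{[m,s]=t}d_{k-1}(m)d_{k-1}(s)$, where $[m,s]$ is the least common multiple, and let $f_Y(t)$ be the same sum restricted to $s\le Y$. Then $0\le f_Y\le f$, and
$$
d_k(n)^2=\sum_{t\mid n}f(t),\qquad d_k(n)h(n)=\sum_{t\mid n}f_Y(t).
$$
In particular $f$ is multiplicative, $f\le d_k^2$, and $f(p)=k^2-1$. Bounding the right side of \eqref{meanvalue} by an Euler product, we get $\sum_{t\le x}f(t)\ll x(\log x)^{k^2-2}$. Thus for $2\le x\le N$,
$$
\sum_{m\le x}d_k(m)h(m)=xF(x)+O\big(x(\log N)^{k^2-2}\big),\quad\text{where}\quad F(x):=\sum_{t\le x}\frac{f_Y(t)}t .
$$
For $p>X$ we have $h(pm)=h(m)$, and $d_k(pm)=kd_k(m)$ unless $p\mid m$. The exceptions cost $\ll\sum_{p>X}N^{1+\epsilon}/p^2\ll N$, and so
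\begin{align*}
\sum_{n\le N}d_k(n)g(n)&=\sum_pw_p\sum_{m\le N/p}d_k(pm)h(m)\\
&=kN\sum_p\frac{w_p}pF\Big(\frac Np\Big)+O\big(N(\log N)^{k^2-2}\big).
\end{align*}

The last sum over $p$ is a weighted average of $F(N/p)$ over $\mathcal P_1$, minus a weighted average over $\mathcal P_2$. Since $F$ is non-decreasing, it is at least $F(UY)-F(U)$, where $U:=N/(XY^2)=\sqrt N\,Y^3$. In this difference we keep only the terms $t=uv$ with $u\le Y$ and $v$ a prime in $(U/u,UY/u]$. These are distinct because $v>Y$. Also $f_Y(uv)\ge f(u)$, as one sees by replacing each pair $(m,s)$ counted in $f(u)$ by $(mv,s)$. By Mertens' estimate and \eqref{standard},
$$
F(UY)-F(U)\ge\sum_{u\le Y}\frac{f(u)}u\sum_{\substack{U/u<v\le UY/u\\ v\text{ prime}}}\frac1v\gg\sum_{u\le Y}\frac{f(u)}u\ge\frac1Y\sum_{n\le Y}d_k(n)^2\gg(\log N)^{k^2-1},
$$
which proves the lemma.
\end{proof}

{\em Completing the proof.} Parseval's identity gives $\sum_{n\le N}d_k(n)g(n)=\int_0^1\A\overline G$. From Lemma \ref{correlation}, \eqref{majorsmall} and Cauchy--Schwarz, we deduce that
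$$
N(\log N)^{k^2-1}\ll\int_{\Min(X)}|\A G|\le\Big(\int_{\Min(X)}|\A|^2\Big)^{1/2}\Big(\sum_{n\le N}g(n)^2\Big)^{1/2}.
$$
In view of \eqref{norm} this gives \eqref{goal}, and with it Theorem \ref{divisors}. \qed

\end{document}
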